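\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{innerthm}{Theorem}
\newtheorem{innercor}{Corollary}
\newtheorem{innerlem}{Lemma}
\newtheorem{innerprop}{Proposition}
\newenvironment{thm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newenvironment{cor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newenvironment{lem}[1]{\renewcommand\theinnerlem{#1}\innerlem}{\endinnerlem}
\newenvironment{prop}[1]{\renewcommand\theinnerprop{#1}\innerprop}{\endinnerprop}

\def\co{\mathcal{O}}
\def\cw{\mathcal{W}}
\def\cp{\mathcal{P}}
\def\cq{\mathcal{Q}}
\def\cl{\mathcal{L}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Integral Points and Holomorphic Curves off a Union of Linear Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
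\maketitle

\begin{abstract}
Let $Z$ be a finite union of linear subspaces of $\PP^n$, of arbitrary dimensions. We determine which integers occur as dimensions of holomorphic curves in $\PP^n\setminus Z$. We do the same for sets of $S$-integral points over a fixed number field $k$, provided that two places of $S$ split completely in the field of definition of the components of $Z$. This proviso is automatic if $k$ has two complex places. For unions of hyperplanes, with $k$ and $S$ allowed to grow, we recover theorems of Levin. The main arithmetic step is a sieve for integral points on a torus, not necessarily split, from which a subset of codimension two has been removed.
\end{abstract}

\section{Introduction}

Levin \cite{Le} found the possible dimensions of holomorphic curves, and of sets of integral points over sufficiently large rings of $S$-integers, on the complement of a union of hyperplanes in $\PP^n$. His answer is a condition on partitions of the set of hyperplanes. It contains the finiteness criterion of Evertse and Gy\H{o}ry \cite{EG} and the Brody hyperbolicity criterion of Ru \cite{Ru}.

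In this article we remove the hypothesis that the omitted subspaces are hyperplanes. Subspaces of higher codimension do change the answer, because they can cut out divisors on the linear spaces to which the points or curves are confined. Nevertheless there is again a finite criterion, now in terms of partitions of subsets of the arrangement. On the arithmetic side we enlarge neither $k$ nor $S$, and the Galois group may permute the subspaces. The answer is complete as soon as two places of $S$ split completely in the field of definition of the subspaces. For the remaining $S$ we obtain a necessary condition and a sufficient condition. We have not closed the gap between them, which contains a question similar to a conjecture of Ailon and Rudnick \cite{AR}.

For hyperplanes over a fixed field, the closest earlier results are the description of the solutions of decomposable form equations by families (see \cite{EG2}) and Levin's criterion for Zariski density when $S$ consists of the archimedean places \cite{Le2}. The latter paper also raises the question of dimensions for fixed $k$ and $S$. In higher codimension one meets the puncturing problem of Hassett and Tschinkel \cite{HT}, which asks whether integral points stay dense when a subset of codimension two is deleted; see \cite{BJL} for a survey and \cite{Te} for some complements in $\PP^n$. For linear algebraic groups this is known after enlarging the ground field and $S$ \cite{Lu}. Enlarging the field splits a torus into one-dimensional factors, which can be treated one at a time. Over a fixed field a torus need not have any one-dimensional subgroups, and we use instead a sieve based on auxiliary polynomials and a zero estimate.

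\section{Results}

The dimension of a set of points means the dimension of its Zariski closure. Let $k\subset\CC$ be a number field and $S$ a finite set of places of $k$ containing the archimedean ones. For a finite extension $K/k$, let $S_K$ be the set of places above $S$ and $\co_{K,S}$ the ring of $S_K$-integers.

Let $\mathbb{A}^S$ be the ring of adeles of $k$ away from $S$. If $X$ is a variety over $k$, we call $R\subset X(k)$ \emph{$S$-integral} if it is relatively compact in $X(\mathbb{A}^S)$. For affine $X$ this is equivalent to the definition in \cite{Le}. If $X=\PP^n\setminus Z$ and $Z$ is defined by forms $f_i$, it means that
\[
\max_i \frac{|f_i(x)|_v}{\max_j|x_j|_v^{\deg f_i}}\geq c_v\qquad(x\in R,\ v\notin S)
\]
for constants $c_v>0$, almost all equal to $1$. Integrality is preserved by morphisms, products, and intersection with closed subvarieties. A set of $k$-points is $S$-integral if and only if it is $S_K$-integral over $K$.

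Let $V$ be $\bar k^{n+1}$ in the arithmetic case and $\CC^{n+1}$ in the analytic case. Let $\cw$ be a finite set of nonzero proper subspaces of $V$, and put
\[
Z=\bigcup_{W\in\cw}\PP(W)\subset\PP^n.
\]
We assume that $\cw$ contains a hyperplane; the other case is settled after Theorem 2. A \emph{partial partition} of $\cw$ is a set $\cp=\{\cw_1,\ldots,\cw_p\}$ of $p\geq1$ disjoint nonempty subsets of $\cw$, called blocks. We attach to it the spaces
\[
V_0=\bigcap_{j}\bigcap_{W\in\cw_j}W,\qquad
V_i=\bigcap_{j\neq i}\bigcap_{W\in\cw_j}W\quad(1\leq i\leq p),\qquad
V_\cp=\sum_{i=1}^pV_i,
\]
an empty intersection being $V$, and the integer $m(\cp)=\dim V_0-1$. We call $\cp$ \emph{admissible} if, for every $W\in\cw$,
\begin{equation}\label{adm}
\dim V_\cp/(W\cap V_\cp)\geq
\begin{cases}
1&\text{if $W$ belongs to a block,}\\
2&\text{otherwise.}
\end{cases}
\end{equation}

In the arithmetic case we assume that $\cw$ is stable under $\Gal(\bar k/k)$. We fix a finite Galois extension $K/k$ over which every $W\in\cw$ is defined, and put $G=\Gal(K/k)$. We say that $\cp$ is \emph{$G$-stable} if $G$ permutes its blocks. Then $G$ acts by permuting coordinates on
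\[
M_\cp=\{(c_1,\ldots,c_p)\in\QQ^p\mid c_1+\cdots+c_p=0\}.
\]
For each place $v$ of $k$ we choose a decomposition group $G_v\subset G$. The place $v$, archimedean or not, splits completely in $K$ if $G_v$ is trivial. Complex places always do.

Here are the main theorems.

\begin{thm}{1A}
Suppose that at least two places of $S$ split completely in $K$. An integer $d\geq0$ is the dimension of an $S$-integral subset of $(\PP^n\setminus Z)(k)$ if and only if
\[
d=\dim U+b,\qquad 0\leq b\leq m(\cp)+1,
\]
for some $G$-stable admissible partial partition $\cp$ of $\cw$, some $G$-stable subspace $U\subset M_\cp$, and some integer $b$.

In particular, if every $W\in\cw$ is defined over $k$ and $\#S\geq2$, the condition is that $d\leq m(\cp)+\#\cp$ for some admissible $\cp$.
\end{thm}

\begin{thm}{1B}
An integer $d\geq0$ is the dimension of the image of a holomorphic map $\CC\to\PP^n\setminus Z$ if and only if $d\leq m(\cp)+\#\cp$ for some admissible partial partition $\cp$ of $\cw$.
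\end{thm}

Both criteria can be checked in finitely many steps. One split place would not suffice in Theorem 1A, as $\Gm$ over $\ZZ$ shows.

To compare with \cite{Le}, suppose that $\cw$ consists of hyperplanes. The blocks of an admissible $\cp$ must then cover $\cw$. Let $\cl_i$ be a set of forms defining the members of $\cw_i$, and $(\cl_i)$ its span. Condition \eqref{adm} says that, for each $j$, no form in $\cl_j$ lies in $\sum_{i\neq j}(\cl_i)$. This is equivalent to Levin's condition that none of the forms lies in $\sum_j\bigl((\cl_j)\cap\sum_{i\neq j}(\cl_i)\bigr)$, and it survives the merging of blocks. Thus the two main theorems of \cite{Le} are special cases of Theorems 1A and 1B.

We deduce Theorem 1A from a statement about arbitrary $S$. For a representation $U$ of $G$ over $\QQ$, put
\[
r_S(U)=\sum_{v\in S}\dim U^{G_v}-\dim U^G.
\]
Irreducibility will always mean irreducibility over $\QQ$.

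\begin{thm}{2}
Let $S$ be arbitrary.
\begin{enumerate}
\item[(a)] Every nonempty $S$-integral subset of $(\PP^n\setminus Z)(k)$ has dimension $\dim U+b$, where $\cp$, $U$, $b$ are as in Theorem 1A and $r_S(U')>0$ for every irreducible constituent $U'$ of $U$.
\item[(b)] Conversely, let $\cp$, $U$, $b$ be as in {\rm(a)}. Suppose that $r_S(U')>\dim U'$ for every irreducible constituent $U'$ of dimension at least two, or that the blocks of $\cp$ cover $\cw$. Then some $S$-integral subset of $(\PP^n\setminus Z)(k)$ has dimension $\dim U+b$.
\end{enumerate}
\end{thm}

If $\cw$ contains no hyperplane, we may adjoin a hyperplane $H$, defined over $k$ in the arithmetic case. Then $\{\{H\}\}$ is admissible with $m=n-1$. So all the dimensions $0,\ldots,n$ occur, for holomorphic curves and for every $k$ and $S$.

Two pairs of corollaries describe the extreme cases.

\begin{cor}{3A}
Under the hypothesis of Theorem 1A, all $S$-integral sets on $\PP^n\setminus Z$ are finite if and only if every $G$-stable admissible $\cp$ has one block and $m(\cp)=-1$.
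\end{cor}

\begin{cor}{3B}
The variety $\PP^n\setminus Z$ is Brody hyperbolic if and only if every admissible $\cp$ has one block and $m(\cp)=-1$.
\end{cor}

\begin{cor}{4A}
Under the hypothesis of Theorem 1A, $\PP^n\setminus Z$ has a Zariski-dense $S$-integral set if and only if the hyperplanes in $\cw$ have linearly independent defining forms.
\end{cor}

\begin{cor}{4B}
There is a holomorphic map $\CC\to\PP^n\setminus Z$ with Zariski-dense image if and only if the hyperplanes in $\cw$ have linearly independent defining forms.
\end{cor}

\begin{proof}
The largest dimension supplied by $\cp$ in either theorem is $m(\cp)+\#\cp$, which gives the first pair. If the forms are independent, let each hyperplane in $\cw$ be a block by itself. Then $V_\cp=V$, so $\cp$ is admissible, and $m(\cp)+\#\cp=n$. The converse is Lemma 5 below.
\end{proof}

For an example, take four lines in general position in $\PP^2$. The largest dimension is $1$, and is attained on the three diagonals. Add to $\cw$ one point of each diagonal, not on the four lines. For an admissible $\cp$ all of $V_1,\ldots,V_p$ are nonzero. So if $p\geq2$, there are exactly two blocks, each contains two lines, and $\PP(V_\cp)$ is a diagonal. By \eqref{adm} the point on this diagonal belongs to a block, and this forces $V_1$ or $V_2$ to vanish, a contradiction. Hence the three points lower the largest dimension to $0$.

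Finally, here is a case that Theorem 2 leaves open. Let $k=\QQ$ and $S=\{\infty\}$, and let $E$ be a complex cubic field with fundamental unit $u$. In $\PP(E\otimes\bar\QQ)$ let $Z$ consist of the three lines on which the norm vanishes and the point $[1]$. The relevant representation has $\dim U=2$ and $r_S(U)=1$. Dimension $2$ occurs exactly when, for some nonzero $\alpha\in\co_E$, the greatest common divisor of the coordinates of $\alpha u^j$ in $\co_E/\ZZ\cong\ZZ^2$ is bounded along infinitely many $j\in\ZZ$. This is the question mentioned in the introduction. By Theorem 1A, dimension $2$ does occur once two completely split primes are added to $S$.

\section{A Reformulation of the Problem}

In this section we pass between partial partitions, linear subspaces, and commutative algebraic groups. We start from the following consequence of the $S$-unit lemma and Borel's lemma, proved in Section 3 of the arXiv version of \cite{Le}.

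\begin{lem}{5}
Suppose that finitely many distinct hyperplanes of a projective space have linearly dependent defining forms. Then every holomorphic map from $\CC$ to their complement has image in a hyperplane. If they are defined over a number field, every integral set on their complement lies in a finite union of hyperplanes.
\end{lem}

Following Levin's method, we are led to a condition on a subspace $Y\subset V$:
\begin{equation}\label{cond}
\parbox{0.8\textwidth}{$Y$ lies in no member of $\cw$, and the distinct subspaces $H_1,\ldots,H_p$ of codimension one in $Y$ among the $W\cap Y$, $W\in\cw$, are defined by linearly independent forms $\ell_1,\ldots,\ell_p$ on $Y$.}
\end{equation}
Here $p\geq1$, because $\cw$ contains a hyperplane.

\begin{lem}{6}
Let $Y$ satisfy \eqref{cond}. Then the sets $\cw_i=\{W\in\cw\mid W\cap Y=H_i\}$ form an admissible partial partition $\cp$, and $\dim Y-p\leq m(\cp)+1$.
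\end{lem}

\begin{proof}
The space $Y_0=\bigcap H_i$ has dimension $\dim Y-p$ and lies in $V_0$, which gives the inequality. Choose $a_i\in Y$ with $\ell_j(a_i)=\delta_{ij}$. Then $a_i\in V_i$, and $Y$ is spanned by $Y_0$ and the $a_i$. Hence $Y\subset V_\cp$. So $Y/(W\cap Y)$ embeds in $V_\cp/(W\cap V_\cp)$, and \eqref{adm} follows.
\end{proof}

For a partial partition with $p$ blocks, let
\[
T_\cp=\{(t_1,\ldots,t_p)\in\Gm^p\mid t_1\cdots t_p=1\},\qquad A_\cp=T_\cp\times V_0.
\]
Thus $A_\cp$ is a commutative algebraic group of dimension $m(\cp)+p$. If $\cp$ is $G$-stable, write $\sigma\cw_i=\cw_{\sigma i}$. Then $V_0$ is defined over $k$, and the Galois action $(\sigma t)_{\sigma i}=\sigma(t_i)$ makes $T_\cp$ a $k$-torus split by $K$. We regard the empty set as having infinite codimension.

\begin{lem}{7}
Let $\cp$ be admissible. There is a morphism $\phi:A_\cp\to\PP^n$ with finite fibres such that $\phi^{-1}(Z)$ has codimension at least two, and is empty if the blocks cover $\cw$. If $\cp$ is $G$-stable, $\phi$ may be taken to be defined over $k$.
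\end{lem}

\begin{proof}
We show that
\[
\phi(t,y)=[t_1a_1+\cdots+t_pa_p+y]
\]
has the required properties for all $a=(a_1,\ldots,a_p)$ in a dense open subset of $V_1\times\cdots\times V_p$.

A subspace $W\in\cw_i$ contains $V_0$ and every $V_j$ with $j\neq i$. By \eqref{adm} it does not contain $V_i$. So for general $a$ we have $a_i\notin W$, and
\begin{equation}\label{omit}
t_1a_1+\cdots+t_pa_p+y\equiv t_ia_i\not\equiv0\pmod W.
\end{equation}
Therefore $\phi$ is a morphism which omits $\PP(W)$, and the $a_i$ are independent modulo $V_0$. If $Y$ is the span of $V_0$ and the $a_i$, then $\phi$ maps $A_\cp$ to $\PP(Y)$ with finite fibres, and $\dim\PP(Y)=\dim A_\cp$.

Now let $W$ belong to no block, and let $q:V\to V/W$ be the quotient map. Then $\dim q(V_\cp)\geq2$. If $q(V_0)=0$ and only one $q(V_i)$ is nonzero, \eqref{omit} again holds for general $a$. In all other cases we claim that $\dim q(Y)\geq2$ for some $a$, and hence for general $a$.

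If $q(V_0)$ contains a line, then some $q(V_i)$ is not contained in that line, and the claim follows. If $q(V_0)=0$, at least two of the $q(V_i)$ are nonzero. Were $q(a_i)$ and $q(a_j)$ dependent for all $a$ and all $i\neq j$, the nonzero $q(V_i)$ would all be the same line, contrary to $\dim q(V_\cp)\geq2$. This proves the claim. Consequently $\PP(W\cap Y)$ has codimension at least two in $\PP(Y)$, and so does its preimage in $A_\cp$.

If $\cp$ is $G$-stable, the rule $(\sigma a)_{\sigma i}=\sigma(a_i)$ defines a semilinear action of $G$ on the $K$-points of $V_1\times\cdots\times V_p$. By Galois descent the fixed vectors form a $k$-structure, so they are Zariski dense. For a general fixed vector $a$, the map $\phi$ is defined over $k$.
\end{proof}

If $T$ is a $k$-torus split by $K$, let $U(T)=X_*(T)\otimes\QQ$ be its space of rational cocharacters. The $k$-subtori of $T$ correspond to the $G$-stable subspaces of $U(T)$, and $U(T_\cp)=M_\cp$. We call $T$ \emph{simple} if $U(T)$ is irreducible. In a simple torus, every $k$-point of infinite order generates a Zariski-dense subgroup, because the identity component of its closure is a nontrivial $k$-subtorus. Put
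\[
\Gamma_T=\{t\in T(k)\mid\chi(t)\in\co_{K,S}^*\text{ for every character }\chi\text{ of }T\text{ over }K\}.
\]
The rank formula in the next lemma is the classical unit theorem for tori \cite{Sh}.

\begin{lem}{8}
The group $\Gamma_T$ is $S$-integral and finitely generated of rank $r_S(U(T))$. Every $S$-integral subset of $T(k)$ lies in finitely many cosets of $\Gamma_T$. There is a Zariski-dense $S$-integral set on $T$ if and only if $r_S(U')>0$ for every irreducible constituent $U'$ of $U(T)$.
\end{lem}

\begin{proof}
We have $\Gamma_T=(X_*(T)\otimes\co_{K,S}^*)^G$, which is finitely generated and $S$-integral. Dirichlet's theorem gives an isomorphism of $G$-modules
\[
(\co_{K,S}^*\otimes\RR)\oplus\RR\cong\bigoplus_{v\in S}\RR[G/G_v].
\]
Tensoring with $X_*(T)$ and taking invariants gives the rank. On an $S$-integral set, each character takes values in finitely many cosets of $\co_{K,S}^*$. Applying this to a basis of the characters gives the second assertion.

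Each constituent $U'$ is $U(T')$ for a quotient torus $T'$ of $T$. A dense $S$-integral set on $T$ has infinite image in $T'$, so $r_S(U')>0$. Conversely, $T$ is generated by simple subtori $T_i$. If all the $\Gamma_{T_i}$ have positive rank, they are dense in the $T_i$, and their product is dense in $T$.
\end{proof}

\section{Removing a Subset of Codimension Two}

In view of Lemma 7, the existence statements depend on the next two theorems. All group laws are written multiplicatively.

\begin{thm}{9A}
Let $A$ be the product of a $k$-torus split by $K$ and a vector group over $k$. Let $F\subset A$ be a closed subset of codimension at least two, defined over $k$. Let $A'\subset A$ be the product of a $k$-subtorus $T'$ and a vector subgroup defined over $k$. Suppose that every irreducible constituent $U'$ of $U(T')$ satisfies
\[
r_S(U')>\dim U'\qquad\text{or}\qquad r_S(U')=\dim U'=1.
\]
Then there is an $S$-integral set on $A\setminus F$ whose Zariski closure in $A$ is a translate of $A'$.
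\end{thm}

\begin{thm}{9B}
Let $A=(\CC^*)^a\times\CC^b$, let $F\subset A$ be Zariski closed of codimension at least two, and let $0\leq d\leq a+b$. Then some holomorphic map $\CC\to A\setminus F$ has image of dimension $d$.
\end{thm}

The analytic statement follows from a standard translation argument; compare \cite[Proposition 3.2]{Vo} for abelian varieties.

\begin{proof}[Proof of Theorem 9B]
The functions $e^z,\ldots,e^{z^d}$ are algebraically independent, so the image of $f(z)=(e^z,e^{z^2},\ldots,e^{z^d},1,\ldots,1)$ has dimension $d$. The translate $xf$ meets $F$ only if $x$ is in the image of the holomorphic map $F\times\CC\to A$, $(y,z)\mapsto yf(z)^{-1}$. Since $\dim(F\times\CC)<\dim A$, this image has measure zero.
\end{proof}

The essential case of Theorem 9A is the following.

\begin{prop}{10}
Let $T=T_1\times\cdots\times T_e$, where the $T_i$ are simple $k$-tori split by $K$ and $\Gamma_{T_i}$ has rank greater than $\dim T_i$. Let $F\subset T$ be closed of codimension at least two and defined over $k$. Then $T\setminus F$ has a Zariski-dense $S$-integral set.
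\end{prop}

As in Ekedahl's sieve for affine space \cite{Ek}, we show that few points of a large box meet $F$ modulo a prime outside a fixed finite set. We first set up the boxes.

Write $g_i=\dim T_i$ and $g=\dim T$. Identify each $T_i$ with $\Gm^{g_i}$ over $K$, so that $T$ has coordinates $X=(X_1,\ldots,X_g)$. Choose a free abelian subgroup $\Gamma_i\subset\Gamma_{T_i}$ of rank $r_i>g_i$, together with a basis. Put
\[
\Gamma=\prod\Gamma_i\subset(\co_{K,S}^*)^g,\qquad r=\sum r_i,\qquad \theta=\max_i g_i/r_i<1.
\]
For $L\geq1$, let $B_i(L)\subset\Gamma_i$ consist of the elements whose exponents in the basis have absolute value at most $L^{g_i/r_i}$. Let $B(L)=\prod B_i(L)$, and let $B^2(L)$ be the set of products of two elements of $B(L)$. Then $B(L)=B(L)^{-1}$, and
\[
\#B(L)\geq L^g,\qquad \#B^2(L)\leq2^r\#B(L),\qquad h(\gamma)\ll L^\theta\quad(\gamma\in B^2(L)),
\]
where $h$ is the logarithmic height. Implied constants may depend on the fixed data, but never on the parameters $L$, $D$, $t$ below. The \emph{density} of a set $E$ in $B(L)$ is $\#(E\cap B(L))/\#B(L)$.

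Let $1\leq N\leq L$. By counting the pairs $(y,\gamma)\in B^2(L)\times B(N)$ with $y\gamma\in E\cap B(L)$, we obtain the following averaging principle:
\begin{equation}\label{av}
\parbox{0.8\textwidth}{if $E\subset\Gamma$ has density $\mu$ in $B(L)$, then for some $y\in\Gamma$ the set $y^{-1}E$ has density at least $2^{-r}\mu$ in $B(N)$.}
\end{equation}

We use a special case of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph}. \emph{Let $\Sigma\subset\Gm^s(\CC)$ be a finite set containing the identity. Suppose that a nonzero polynomial of degree at most $\Delta$, where $\Delta\geq1$, vanishes at all products of $s$ elements of $\Sigma$. Then there is a subtorus $H\neq\Gm^s$ with $\#(\Sigma H/H)\leq C(s)\Delta^{s-\dim H}$.} From it we derive an interpolation estimate of the type introduced by Masser \cite{Ma}, and then a bound for the density of a hypersurface.

\begin{lem}{11}
Let $P(X)$ be a nonzero polynomial of degree at most $D$ over any field containing $K$. Then its zero set has density $O(D/L)$ in $B(L)$, uniformly in $P$.
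\end{lem}

\begin{proof}
Fix $i$, write $s=r_i$, and let $\gamma_1,\ldots,\gamma_s$ be the basis of $\Gamma_i$. For $\nu\in\ZZ^s$ put $\gamma^\nu=\prod\gamma_l^{\nu_l}$. We claim that, for a large constant $C$, the monomials in the coordinates of $T_i$ with all exponents in $[0,sCL]$ span the $K$-valued functions on $B_i(L)$.

Otherwise there are $c_\nu\in K$, not all zero and indexed by $\|\nu\|_\infty\leq L^{g_i/s}$, with $\sum c_\nu\chi(\gamma^\nu)=0$ for every such monomial $\chi$. Thus the Laurent polynomial $\sum c_\nu Y^\nu$ on $\Gm^s$ vanishes at the points
\[
y_\chi=(\chi(\gamma_1),\ldots,\chi(\gamma_s)).
\]
After multiplication by a monomial it is a polynomial of degree at most $2sL^{g_i/s}$. Let $\Sigma$ consist of the $y_\chi$ for which $\chi$ has all exponents in $[0,CL]$. The zero estimate gives a proper subtorus $H$ with $\#(\Sigma H/H)\ll L^{g_i}$, the constant being independent of $C$.

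Choose $\nu\neq0$ with $Y^\nu=1$ on $H$. Since $T_i$ is simple, $\gamma^\nu$ generates a dense subgroup of $T_i$. So the numbers $y_\chi^\nu=\chi(\gamma^\nu)$ are distinct for distinct $\chi$. Hence $\#(\Sigma H/H)\geq(CL)^{g_i}$, which is impossible for large $C$. This proves the claim.

Taking tensor products, we find an integer $\Delta\asymp L$ such that every function on $B(L)$ is the restriction of a polynomial of degree at most $\Delta$. This remains true over any extension of $K$. We may assume that $D$ is an integer with $D\leq\Delta$. The multiples of $P$ restrict to zero on the zeros of $P$ in $B(L)$, so the number of these zeros is at most
\[
\binom{\Delta+g}{g}-\binom{\Delta-D+g}{g}\ll DL^{g-1}.\qedhere
\]
\end{proof}

For a closed subset $F\subset T$ defined over $K$, let $I(F)$ be the ideal of polynomials in $\co_{K,S}[X]$ that vanish on $F$. From now on $w$ denotes a place of $K$ outside $S_K$. For $\gamma\in\Gamma$ put
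\[
\delta_w(\gamma)=\max_{f\in I(F)}|f(\gamma)|_w\leq1,\qquad
\Pi_F(\gamma)=\{w\mid\delta_w(\gamma)<1\}.
\]
The maximum may be taken over a finite set of generators of $I(F)$. Let $\mu_w(L)$ be the density in $B(L)$ of $\{\gamma\mid w\in\Pi_F(\gamma)\}$.

\begin{lem}{12}
Let $F$ have codimension at least $c\geq1$. There is an $\epsilon\in(0,1]$ such that the following hold for every integer $t\geq1$ and every $L\geq\epsilon^{-1}t^{1/c}$.
\begin{enumerate}
\item[(a)] The number of $w$ with $\mu_w(L)\geq1/t$ is $O(t^{1/c}L^\theta)$.
\item[(b)] The set of $\gamma$ for which $\Pi_F(\gamma)$ contains a $w$ with $\mu_w(L)<1/t$ has density $O(t^{1/c-1}L^\theta+t^{1/c}L^{-1})$ in $B(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $F\neq\emptyset$. Let $\gamma_1,\ldots,\gamma_t$ be arbitrary elements of $B^2(L)$. We first construct a nonzero $P\in\ZZ[X]$, of degree at most $D\ll t^{1/c}$ and with coefficients of size $\exp(O(DL^\theta))$, such that
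\begin{equation}\label{aux}
P(\gamma_i^{-1}X)\in I(F)\qquad(1\leq i\leq t).
\end{equation}
The coordinates of $\gamma_i$ are units of $\co_{K,S}$, so only the vanishing on $F$ has to be arranged.

Let $F_0$ be a $K$-irreducible component of $F$. Its function field is finite over a rational function field $K(u_1,\ldots,u_s)$, where $s\leq g-c$. In a fixed basis, multiplication by $X_l$ has matrix $M_l/a$, where $a$ and the entries of $M_l$ lie in $\co_K[u_1,\ldots,u_s]$. A polynomial $Q\in K[X]$ of degree at most $D$ vanishes on $F_0$ if and only if
\[
a^DQ(M_1/a,\ldots,M_g/a)=0.
\]
This is a system of $O(D^{g-c})$ linear equations in the coefficients of $Q$. Its coefficients lie in $\co_K$, and all their conjugates have size $\exp(O(D))$.

Take $Q=P(\gamma_i^{-1}X)$ for every $i$ and every $F_0$, clear denominators, and expand in a $\ZZ$-basis of $\co_K$. We get $O(tD^{g-c})$ equations over $\ZZ$, with coefficients of size $\exp(O(DL^\theta))$, in at least $D^g/g!$ unknowns. For $D=\lceil Ct^{1/c}\rceil$ with $C$ large, there are at least twice as many unknowns as equations. Siegel's lemma now provides $P$.

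Let $y\in B(L)$. By \eqref{aux}, $|P(y)|_w\leq\delta_w(\gamma_iy)$ for all $i$ and $w$. If $P(y)\neq0$, then $P(y)$ has height $O(DL^\theta)$, so $|P(y)|_w<1$ for only $O(DL^\theta)$ places $w$. In view of Lemma 11, there are numbers
\[
\Lambda\ll t^{1/c}L^\theta,\qquad \eta\ll t^{1/c}L^{-1},
\]
independent of the $\gamma_i$, such that
\begin{equation}\label{few}
\#\bigcup_{i=1}^t\Pi_F(\gamma_iy)\leq\Lambda
\end{equation}
for all $y\in B(L)$ outside a set of density at most $\eta$.

Now choose the $\gamma_i$ independently and uniformly from $B^2(L)$. Interchanging the two averages, we can fix $y\in B(L)$ such that \eqref{few} fails with probability at most $\eta$. The points $z_i=\gamma_iy$ are independent and uniform in $yB^2(L)$, which contains $B(L)$. So a subset of $B(L)$ of density $\alpha$ contains some $z_i$ with probability at least
\begin{equation}\label{hit}
1-(1-2^{-r}\alpha)^t\geq\kappa\min(1,t\alpha),\qquad\kappa=2^{-r-1}.
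\end{equation}
Choose $\epsilon$ so small that $\eta\leq\kappa/2$.

If $\mu_w(L)\geq1/t$, then with probability at least $\kappa/2$ the inequality \eqref{few} holds and $w$ belongs to the union in it. Summing these probabilities over $w$ shows that there are at most $2\Lambda/\kappa$ such places. This proves (a).

Let $E\subset B(L)$ be the set in (b), and let $\alpha$ be its density. Assign to each $\gamma\in E$ one $w\in\Pi_F(\gamma)$ with $\mu_w(L)<1/t$. This divides $E$ into parts $E_w$, each of density less than $1/t$. By \eqref{hit}, the expected number of parts containing some $z_i$ is at least $\kappa t\alpha$. This number of parts never exceeds $t$, and is at most $\Lambda$ when \eqref{few} holds. Hence $\kappa t\alpha\leq\Lambda+\eta t$, which proves (b).
\end{proof}

The factor $L^\theta$ in (a) is too large when $t$ is small compared with $L$. We remove it by applying the lemma to a power of $T$, in a box whose size depends only on $t$.

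\begin{proof}[Proof of Proposition 10]
We may assume that $F\neq\emptyset$. Since $\theta<1$, we can fix an integer $j>g/2$ so large that
\[
\lambda=\frac{j}{2j-g}\quad\text{satisfies}\quad\beta:=\lambda(1+\theta)<1.
\]
Note that $\lambda>1/2$, and therefore $\lambda\theta<1/2$.

Let $F_j\subset T^j$ be the closure of the image of
\[
T\times F^j\to T^j,\qquad(x,z_1,\ldots,z_j)\mapsto(xz_1,\ldots,xz_j).
\]
Its dimension is at most $g+j(g-2)$, so its codimension is at least $2j-g$. Let $f$ be one of finitely many generators of $I(F_j)$. By the Nullstellensatz, a power of $f(xz_1,\ldots,xz_j)$ lies in the ideal of $K[x,z_1,\ldots,z_j]$ generated by the polynomials $f'(z_i)$ with $f'\in I(F)$. These identities have $w$-integral coefficients for all $w$ outside a finite set $\cq_0$. Substituting $x=y^{-1}$ and $z_i=y\gamma_i$, we find that for $w\notin\cq_0$ and $y,\gamma_1,\ldots,\gamma_j\in\Gamma$,
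\begin{equation}\label{elim}
w\in\bigcap_{i=1}^j\Pi_F(y\gamma_i)\quad\Longrightarrow\quad w\in\Pi_{F_j}(\gamma_1,\ldots,\gamma_j).
\end{equation}

Lemma 12 applies to $T^j$, $\Gamma^j$ and $F_j$, with $c=2j-g$ and the same $\theta$. The boxes are now the Cartesian powers $B(L)^j$. Let $\epsilon$ be the constant it gives. For an integer $t\geq1$ put $N(t)=\epsilon^{-1}(2^rt)^\lambda$. Let $\cq_t$ consist of $\cq_0$ and the places $w$ that belong to $\Pi_{F_j}(\gamma_1,\ldots,\gamma_j)$ for a proportion at least $(2^rt)^{-j}$ of the points of $B(N(t))^j$. Lemma 12(a), with $(2^rt)^j$ in place of $t$, gives
\begin{equation}\label{size}
\#\cq_t\ll t^\lambda N(t)^\theta\ll t^\beta.
\end{equation}

Suppose that $L\geq N(t)$ and $\mu_w(L)\geq1/t$, where $\mu_w$ refers to the original set $F$. By \eqref{av} there is a $y\in\Gamma$ such that $w\in\Pi_F(y\gamma)$ for a proportion at least $(2^rt)^{-1}$ of the $\gamma\in B(N(t))$. Applying \eqref{elim} to all $j$-tuples of such $\gamma$, we conclude that
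\begin{equation}\label{heavy}
L\geq N(t),\quad\mu_w(L)\geq1/t\quad\Longrightarrow\quad w\in\cq_t.
\end{equation}

Now take $L=L_a=N(2^a)\asymp2^{a\lambda}$, where $a$ is a large integer. Since $\lambda>1/2$, Lemma 12(b) applies to $F$ with $c=2$ and $t=2^a$. It shows that the $\gamma$ for which $\Pi_F(\gamma)$ contains a $w$ with $\mu_w(L)<2^{-a}$ have density
\[
O\bigl(2^{a(\lambda\theta-1/2)}+2^{a(1/2-\lambda)}\bigr)
\]
in $B(L)$. This is at most $1/4$ for large $a$. Next, for $0\leq a_0<a$, \eqref{size} and \eqref{heavy} give
\[
\sum_{w:\ 2^{-a}\leq\mu_w(L)<2^{-a_0}}\mu_w(L)\leq\sum_{i=a_0+1}^a2^{1-i}\,\#\cq_{2^i}\ll2^{-(1-\beta)a_0}.
\]
Fix $a_0$, independently of $a$, so that this sum is at most $1/4$. By \eqref{heavy}, all the remaining places lie in the finite set $\cq=\cq_{2^{a_0}}$. So for all large $a$, at least half of the $\gamma\in B(L_a)$ satisfy $\Pi_F(\gamma)\subset\cq$.

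It remains to bound $\delta_w$ from below for $w\in\cq$. Fix a nonzero $f\in I(F)$ and a number $\xi>0$ with $2^r\xi\,\#\cq\leq1/4$. Let $\co_w$ be the valuation ring of the completion $K_w$. By Lemma 11 there is an $N$ such that, for all $w\in\cq$ and $y\in(\co_w^*)^g$, the zeros of $f(yX)$ have density at most $\xi$ in $B(N)$. The nonzero values among the finitely many $f(y\gamma)$, $\gamma\in B(N)$, keep their absolute values when $y$ is moved slightly. By compactness of $(\co_w^*)^g$, there is therefore a $\rho>0$ such that, for all these $w$ and $y$, the set $\{\gamma\mid|f(y\gamma)|_w<\rho\}$ has density at most $\xi$ in $B(N)$. By \eqref{av}, the set $\{\gamma\mid\delta_w(\gamma)<\rho\}$ has density at most $2^r\xi$ in $B(L)$ for every $L\geq N$.

Consequently the set
\[
R=\{\gamma\in\Gamma\mid\delta_w(\gamma)=1\text{ for }w\notin\cq,\ \ \delta_w(\gamma)\geq\rho\text{ for }w\in\cq\}
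\]
has density at least $1/4$ in $B(L_a)$ for all large $a$. By Lemma 11 it is Zariski dense. Its points are defined over $k$ and have unit coordinates outside $S_K$, so the bounds on $\delta_w$ make it $S$-integral on $T\setminus F$.
\end{proof}

The one-dimensional factors are added by the familiar device of moving along curves that avoid $F$; compare \cite[Example 4.4]{HT}.

\begin{proof}[Proof of Theorem 9A]
Decompose $U(T')$ into irreducible summands and the vector part of $A'$ into lines defined over $k$. Let $T$ be the product of the resulting simple tori of dimension at least two, and let $\iota:T\to A'$ be the multiplication map. Let $A_1,\ldots,A_l$ be the one-dimensional tori and the lines. Then $A'=\iota(T)A_1\cdots A_l$. Each $A_i$ has an infinite $S$-integral subgroup $\Lambda_i$, namely $\Gamma_{A_i}$ for a torus and a copy of $\co_{k,S}$ for a line.

Let $F'$ be the union of $F$ and the closures of the sets $A_iF$. It is a proper closed subset of $A$. The set $\{(x,t)\in A\times T\mid x\iota(t)\in F\}$ is isomorphic to $F\times T$, so its fibre over a general $x\in A$ has codimension at least two in $T$. Since tori are unirational over their ground field, $A(k)$ is Zariski dense, and we can choose such an $x$ in $A(k)\setminus F'$. By Lemma 8 and Proposition 10, there is an $S$-integral set $R_0$ on $A\setminus F$ that is dense in $x\iota(T)$. (If $T$ is trivial, take $R_0=\{x\}$.)

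Choose an open, relatively compact subset $\Omega$ of $(A\setminus F)(\mathbb{A}^S)$ containing $R_0$, and put
\[
R=\{y\in xA'(k)\mid y\notin F',\ y\in\Omega\}.
\]
This set is $S$-integral on $A\setminus F$. It contains $R_0\setminus F'$, which is dense in $x\iota(T)$ because $x\notin F'$.

Let $y\in R$ and $1\leq i\leq l$. Since $y\notin A_iF$, the map $a\mapsto ay$ is a morphism $A_i\to A\setminus F$. The preimage of $\Omega$ is a neighbourhood of the identity in $A_i(\mathbb{A}^S)$. It contains infinitely many elements of $\Lambda_i$, because an infinite relatively compact subgroup is not discrete. The curve $A_iy$ is irreducible and is not contained in $F'$, so it meets $F'$ in a finite set. Hence $R\cap A_iy$ is infinite, and $A_iy$ lies in the Zariski closure $\overline R$.

Thus $\overline R$ is stable under every $A_i$ and contains $x\iota(T)$. It follows that $\overline R=xA'$.
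\end{proof}

\section{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem 1B]
Let $f:\CC\to\PP^n\setminus Z$ be holomorphic, and let $\PP(Y)$ be the linear span of its image. By Lemma 5, $Y$ satisfies \eqref{cond}. Lemma 6 gives an admissible $\cp$ with
\[
\dim f(\CC)\leq\dim Y-1\leq m(\cp)+\#\cp.
\]
Conversely, let $\cp$ be admissible and $0\leq d\leq m(\cp)+\#\cp=\dim A_\cp$. Take $\phi$ as in Lemma 7. Theorem 9B gives a holomorphic curve of dimension $d$ in $A_\cp\setminus\phi^{-1}(Z)$. Since $\phi$ has finite fibres, the image of this curve in $\PP^n\setminus Z$ also has dimension $d$.
\end{proof}

For the arithmetic case we need Laurent's theorem \cite{La}: \emph{an irreducible closed subvariety of a complex torus $\Gm^s$ that has Zariski-dense intersection with a finitely generated subgroup is a translate of a subtorus.}

\begin{proof}[Proof of Theorem 2]
(a) Let $R$ be $S$-integral of dimension $d\geq0$. Replacing $R$ by its intersection with a $d$-dimensional component of its closure, we may assume that the closure is irreducible over $\bar k$. Let $\PP(Y)$ be the linear span of $R$, which is defined over $k$. By irreducibility, $R$ is not contained in a finite union of hyperplanes of $\PP(Y)$. So Lemma 5, applied over $K$, shows that $Y$ satisfies \eqref{cond}. The group $G$ permutes the $H_i$, and hence the admissible partial partition $\cp$ of Lemma 6 is $G$-stable.

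We may arrange that $\sigma\ell_i=\ell_{\sigma i}$ for $\sigma\in G$. To do so, choose for one $H_i$ in each orbit a form over the fixed field of its stabilizer, and take the conjugates of that form. Then
\[
\psi:\PP(Y)\setminus\bigcup_i\PP(H_i)\to T_\cp,\qquad
\psi=\left(\frac{\ell_1^p}{\ell_1\cdots\ell_p},\ldots,\frac{\ell_p^p}{\ell_1\cdots\ell_p}\right),
\]
is a morphism over $k$. On a fibre of $\psi$ the ratios $\ell_i/\ell_1$ take finitely many values. So the fibres have dimension at most $\dim Y-p\leq m(\cp)+1$.

The set $\psi(R)$ is $S$-integral, so by Lemma 8 it lies in a finitely generated group. Its closure is irreducible. By Laurent's theorem this closure is $xT'$, where $x\in\psi(R)$ and $T'$ is a subtorus. The $S$-integral set $x^{-1}\psi(R)$ consists of $k$-points and is dense in $T'$. Therefore $T'$ is defined over $k$, and by Lemma 8 every irreducible constituent $U'$ of $U=U(T')\subset M_\cp$ has $r_S(U')>0$. The bound on the fibres gives $0\leq d-\dim U\leq m(\cp)+1$.

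(b) Take $\phi$ over $k$ as in Lemma 7, and put $F=\phi^{-1}(Z)$. Let $T'\subset T_\cp$ be the $k$-subtorus with $U(T')=U$. Let $V'\subset V_0$ be a subspace of dimension $b$ defined over $k$, and put $A'=T'\times V'$.

Under the first hypothesis, Theorem 9A gives an $S$-integral set $R$ on $A_\cp\setminus F$ that is dense in a translate of $A'$. Under the second, $F$ is empty. We then take $R=\Gamma_{T'}\times\co_{k,S}^b$, which is dense in $A'$ by Lemma 8. In both cases $\phi(R)$ is $S$-integral on $\PP^n\setminus Z$, and it has dimension $\dim U+b$ because $\phi$ has finite fibres.
\end{proof}

\begin{proof}[Proof of Theorem 1A]
Since two of the groups $G_v$, $v\in S$, are trivial, every nontrivial irreducible representation $U'$ has $r_S(U')\geq2\dim U'$. The trivial representation has dimension one and $r_S=\#S-1>0$. So the conditions on constituents in both parts of Theorem 2 hold for every $U$, and the first assertion follows. For the second, take $K=k$. Then every place splits completely, and $\dim U$ can be any integer from $0$ to $\#\cp-1$.
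\end{proof}

\end{document}
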